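\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{df}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\PP}{{\bf P}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\OO}{{\cal O}}
\newcommand{\NN}{{\cal N}}
\newcommand{\Hess}{\mathop{\rm Hess}\nolimits}
\newenvironment{pf}{\noindent Proof\\}{\hfill$\Box$\par\medskip}
\title{Focal Loci of Smooth Real Varieties:\\ the Strongly Degenerate Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The focal locus, or Euclidean distance discriminant, of an algebraic variety is usually a hypersurface, and Catanese and Trifogli asked for a classification of the exceptions. We treat smooth projective varieties defined over $\RR$, with no transversality assumption at infinity, and obtain two results:

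1) A nonlinear exception having a real point is conic-connected, hence Fano.

2) The exceptions having a compact real component in Euclidean space are exactly the isomorphic projections of the rank one varieties of simple Euclidean Jordan algebras whose section at infinity is isotropic.

In particular, a compact taut submanifold with smooth complex projective closure is a sphere or a projective space over the reals, the complex numbers, the quaternions or the octonions.
\end{abstract}

\section{Introduction}

The aim of this paper is to find all compact real algebraic manifolds with smooth complexification whose focal locus is not a hypersurface.

Let $X\subset\PP^m$ be an algebraic variety. The Euclidean structure of $\PP^m$ is given by the hyperplane at infinity $\PP_\infty$ and the isotropic quadric $Q_\infty\subset \PP_\infty$. The focal locus $\Sigma_X$ is formed by the points $u$ such that the squared distance from $u$ has a degenerate critical point on $X$. It generalizes the evolute of a plane curve, and as the Euclidean distance discriminant it controls the real solutions of the nearest point problem ([Draisma et al.]).

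Following [Catanese-Trifogli], a real variety $X$ is called {\em strongly focally degenerate} if $\dim\Sigma_X\le m-2$. Catanese and Trifogli showed that a smooth variety transversal to $\PP_\infty$ and to $Q_\infty$ has this property only if it is linear. They left the general classification open (Problem 2 of their introduction).

Without transversality there are many examples, starting with spheres and tori of revolution. Their real parts are the Dupin submanifolds of differential geometry. For compact connected submanifolds the Dupin condition is equivalent to {\em tautness}, which means that every nondegenerate distance function is a perfect Morse function over $\ZZ/2$ ([Wiesendorf]). Compact taut submanifolds are algebraic ([Chi], [Wiesendorf]). They include all isoparametric hypersurfaces of spheres, and no classification is known (see the survey [Cecil]).

We shall see that very few of them have a smooth projective closure. Let $J$ be a simple Euclidean Jordan algebra of rank $r+1\ge2$, and let $X_J\subset\PP(J\otimes\CC)$ be the variety of elements of rank one. It is smooth of dimension $n=rk$, and the possibilities are the following (cf.\ [Faraut-Kor\'anyi], [Zak], [Chaput]).

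\begin{center}
\begin{tabular}{llll}
$J$ & $X_J$ & $X_J(\RR)$ & $k$\\ \hline
spin factor ($r=1$) & quadric $Q^n$ & $S^n$ & $n$\\
${\rm Sym}_{r+1}(\RR)$ & Veronese variety $v_2(\PP^r)$ & $\RR\PP^r$ & $1$\\
${\rm Herm}_{r+1}(\CC)$ & Segre variety $\PP^r\times\PP^r$ & $\CC\PP^r$ & $2$\\
${\rm Herm}_{r+1}({\bf H})$ & Grassmannian $Gr(2,2r+2)$ & ${\bf H}\PP^r$ & $4$\\
${\rm Herm}_{3}({\bf O})$ & Cayley plane $E_6/P_1$ & ${\bf O}\PP^2$ & $8$
\end{tabular}
\end{center}

We say that $X$ is {\em of Jordan type} if $(X,\OO_X(1))$ is isomorphic over $\RR$ to some $(X_J,\OO(1))$. In other words, $X$ is a real isomorphic linear projection of $X_J$. Our main result is the following.\\

\noindent{\bf Theorem \ref{main}} {\it Let $X\subset\PP^m$ be a smooth irreducible projective variety of positive dimension, defined over $\RR$, and let $M$ be a compact connected component of $X\cap\RR^m$. The following are equivalent:

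1) $X$ is strongly focally degenerate;

2) $M$ is taut;

3) for general $u\in\RR^m$, all complex critical points of the squared distance from $u$ are real;

4) $X$ is of Jordan type and $X\cap\PP_\infty\subset Q_\infty$.

In this case $M=X(\RR)$, and the number of critical points in 3) is the rank of $J$.}\\

The substance of the theorem is that each of the first three conditions forces the fourth. The earlier characterizations of these varieties that we know assume an extremal codimension or a prescribed topology: see [Little-Pohl] and [Kuiper] for tight submanifolds, and [Zak] for Severi and Scorza varieties. Here dimension, codimension, degree and topology are all arbitrary.

The proof has four steps.

\begin{itemize}
\item In section 3 we show that, if the nearest focal points do not fill a hypersurface, then $X$ contains circles with ample normal bundle. Hence $X$ is conic-connected (Theorem \ref{cc}). Compactness is not needed here.
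\item In section 4 we remove the metric. The problem becomes that of classifying varieties no hyperplane section of which has an isolated degenerate singular point.
\item In section 5 we show that the degenerate tangent hyperplanes touch $X$ along quadrics of a fixed dimension $k$, and that the dual variety has degree $n/k+1$. This number is so small that all critical points of a general real linear function have to be real.
\item In section 6 we deduce that the affine part of $X$ retracts onto $M$. A real contact sphere then gives a primitive homology class of $X$, which leads to the classification (Theorem \ref{proj}).
\end{itemize}

Several ideas are borrowed. The description of the contact loci as spheres is the inverse focal construction of [Catanese-Trifogli]. The Hessian was used as a self-duality of the normal bundle of a contact locus in [Ein]. The descent through varieties of lines is due to [Russo], and we rely on the classification theorems of [Ionescu-Russo 1] and [Mok]. A compact symmetric space was recognized from a Fano compactification of its complexification, in the different setting of Zoll metrics, in [Burns-Leung].

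The problem of Catanese and Trifogli remains open in two directions. For smooth real varieties with no compact component we prove only Theorem \ref{cc}, and Example \ref{scroll} shows that the list is then longer. Singular varieties, and varieties without real points, are not treated.

\section{Notation}

$(x_0:x)$ := coordinates on complex projective space $\PP^m$, with $x\in\CC^m$

$q(x)=\langle x,x\rangle$ := $\sum x_i^2$, so that $\PP_\infty=\{x_0=0\}$ and $Q_\infty=\{x_0=q=0\}$

$X$ := a smooth irreducible projective variety of dimension $n\ge1$, defined over $\RR$ and meeting $\RR^m$; every nonempty open subset of $X(\RR)$ is then Zariski dense

$H$ := the hyperplane class of $X$; numerical equivalence is written $\equiv$

$X_a$ := $X-\PP_\infty$, and $X_\infty$ := the divisor cut on $X$ by $\PP_\infty$

$f_{\lambda,\xi}$ := the function $\lambda q(x)-2\langle\xi,x\rangle$ on $X_a$; up to a constant, $f_u:=f_{1,u}$ is the squared distance from $u$

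$N_X$ := $\{(x,(\lambda:\xi))\in X_a\times\PP^m \mid x \mbox{ is critical for } f_{\lambda,\xi}\}$, a $\PP^{m-n}$-bundle over $X_a$

$\pi:N_X\to\PP^m$ := the second projection

$Y_X$ := the ramification divisor of $\pi$, and $\Sigma_X$ := the closure of $\pi(Y_X)$

$W_x$ := the space of linear forms vanishing on the projective tangent space to $X$ at $x$

$P$ := the conormal variety $\{(x,z)\mid z\in\PP(W_x)\}$, smooth of dimension $m-1$

$g:P\to X^\vee$ := its projection onto the dual variety

$R$ := the ramification locus of $g$.\\

The tangent vectors to $P$ at $(x,z)$ are the pairs $(v,\eta)$, with $\eta$ taken modulo $z$, such that
$$\eta(x)=0,\qquad d\eta+\Hess_z(v,\cdot)=0 \ \mbox{ on } T_xX.\leqno(1)$$
So the kernel of $dg$ is the kernel of the Hessian, and the same holds for $d\pi$. Both $Y_X$ and $R$ are defined by the Hessian determinant. Since $f_x$ has a definite Hessian at a real point $x$, the map $\pi$ is dominant.

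A {\em round sphere} is the complex projective closure of a Euclidean sphere of $\RR^m$, of positive dimension and radius. It is a smooth quadric, transversal to $\PP_\infty$, which it meets inside $Q_\infty$.

\begin{df}
A component of $Y_X$ or of $R$ is horizontal if it dominates $X$, and vertical otherwise. It is contracted if its image under $\pi$, respectively $g$, has smaller dimension.
\end{df}

\begin{rem}\label{isol}
Positive dimensional components of fibres lie in the ramification locus. Hence a general point of a non contracted component is isolated in its fibre, while no point of a contracted component is. Thus $X$ is strongly focally degenerate if and only if no $f_{\lambda,\xi}$ has an isolated degenerate critical point.
\end{rem}

A real point $x$ is {\em elliptic} if some real element of $W_x$ has a definite Hessian at $x$. This is an open condition.

\begin{lem}\label{real}
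Let $\xi,\eta$ be real quadratic forms, with $\eta$ positive definite. The roots of $\det(\xi+t\eta)$ are real. The multiplicity of a root is the corank there, and the index drops by this number as $t$ crosses the root.

Consequently, the real points of a horizontal component of $Y_X$ lying over any nonempty open subset of $X_a(\RR)$ are Zariski dense in that component. The same holds for $R$ over a nonempty open set of elliptic points.
\end{lem}
\begin{pf}
The first part is the spectral theorem. It shows that, on a fibre containing a definite Hessian, each irreducible factor of the determinant has a real zero set of real codimension one. So the real points of the component have real dimension equal to its complex dimension.
\end{pf}

\section{Spheres of Contact}

Let $Y$ be a contracted horizontal component of $Y_X$, not contained in $\{\lambda=0\}$. Let $\Sigma$ be the closure of $\pi(Y)$, and write $\dim\Sigma=m-1-k$, with $k\ge1$. Fix a general real point $(x,u)$ of $Y$.

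\begin{prop}\label{sphere}
The component through $x$ of the fibre of $Y\to\Sigma$ over $u$ is the affine part of a round sphere $F\subset X$ of dimension $k$. Let $\NN$ be the normal bundle of $F$ in $X$. The Hessian of $f_u$ is nondegenerate on $\NN$ at all affine points of $F$, and its inverse extends to a section
$$B\in H^0(F,(S^2\NN)(-1)).$$
\end{prop}
\begin{pf}
On $N_X$ the function $q(y-u)$ has differential $-2\langle y-u,du\rangle$. Near $(x,u)$ its restriction to $Y$ is therefore the pull back of a holomorphic function $\rho$ on $\Sigma$. We have $\rho(u)>0$, because $x\neq u$. The points $(y_0:y)$ of the fibre satisfy
$$s_u:=q(y-y_0u)-\rho(u)y_0^2=0,$$
$$l_w:=-2\langle y-y_0u,w\rangle-d\rho(w)y_0=0\qquad (w\in T_u\Sigma).$$
The first equation defines a sphere $S$, and the others define a real linear space $\Pi$ of dimension $k+1$. The real part of the fibre has dimension $k$ at $x$. So $F:=S\cap\Pi$ has positive radius, and it is the closure of our component. Moving $u$ in $\Sigma$ we get a holomorphic family of smooth quadrics $F_u\subset X$, hence sections $\varphi(w)\in H^0(F,\NN)$ for $w\in T_u\Sigma$.

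The section $s_u$ of $\OO_X(2)$ vanishes to second order along $F_u$. Let $h:\NN\to\NN^*(2)$ be its Hessian. The derivative of $s_u$ in the direction $w$ is $y_0l_w$. Differentiating the condition that $ds_u=0$ along $F_u$, we find
$$h(\varphi(w))=-y_0\,dl_w.\leqno(2)$$

At every $y\in F$, also at infinity, the projective tangent spaces satisfy $T_yX\subset T_yS$ and $T_yS\cap\Pi=T_yF$. Hence the $dl_w$ generate $\NN^*(1)$. By (2), $h$ is invertible where $y_0\ne0$, and $B:=y_0h^{-1}:\NN^*(1)\to\NN$ is regular on the whole of $F$.
\end{pf}

\begin{prop}\label{circle}
Assume moreover that the Hessian of $f_u$ at $x$ is semidefinite, and let $C\subset F$ be a round circle through $x$. Then the normal bundle of $C$ in $X$ is ample, and
$$-K_X\cdot C\ge n+k.$$
If equality holds, then $X_\infty\subset Q_\infty$ near the two points of $C\cap\PP_\infty$.
\end{prop}
\begin{pf}
Identify $C$ with $\PP^1$ over $\RR$, and split $\NN_{|C}=\bigoplus_{j=1}^{n-k}\OO_{\PP^1}(a_j)$ over $\RR$. The diagonal entries of $B$ are sections of $\OO_{\PP^1}(2a_j-2)$. They do not vanish at $x$, because $B(x)$ is definite. So $a_j\ge1$ for all $j$.

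The normal bundle of $C$ in $F$ is $\OO_{\PP^1}(2)^{k-1}$. Hence $N_{C/X}$ is ample, and $-K_X\cdot C=2k+\sum a_j\ge n+k$.

If equality holds, then all $a_j=1$, so $B$ is invertible along $C$. By (2) the $\varphi(w)$ generate $\NN$ along $C$, and the quadrics $F_u$ cover a neighbourhood of $C$ in $X$. Each of them meets $\PP_\infty$ inside $Q_\infty$.
\end{pf}

A nonlinear variety is {\em conic-connected} if two general points of it lie on an irreducible conic contained in it. We can conclude

\begin{teo}\label{cc}
Let $X$ be a nonlinear smooth projective variety, defined over $\RR$ and meeting $\RR^m$. Assume that all horizontal components of $Y_X$ are contracted, as happens if $X$ is strongly focally degenerate. Then $X$ is conic-connected.
\end{teo}
\begin{pf}
Since $X$ is not linear, on a nonempty open set of real unit normal vectors the shape operator has a positive eigenvalue. On each such normal ray take the first focal point, where the Hessian is semidefinite. We obtain a subset of $Y_X(\RR)$ of dimension $m-1$. It is Zariski dense in some horizontal component $Y\not\subset\{\lambda=0\}$, to which Proposition \ref{circle} applies. A conic with ample normal bundle deforms so as to pass through two general points.
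\end{pf}

We shall use the following result ([Ionescu-Russo 1], Theorem 2.2 and Corollary 2.3).\\

\noindent(CC) {\it A smooth conic-connected variety is Fano. Either its Picard group is generated by $H$, or its embedding by $|H|$ is one of the following:

a) $v_2(\PP^n)$;

b) the blow up of $\PP^n$ along a linear space, embedded by the quadrics containing that space;

c) a smooth hyperplane section of a Segre variety $\PP^a\times\PP^b$, with $a,b\ge2$;

d) a Segre variety $\PP^a\times\PP^b$.}

\section{From Spheres to Hyperplanes}

From now on $M$ is a compact connected component of $X\cap\RR^m$, hence a connected component of $X(\RR)$. Two consequences will be used often. First, no real line of $X$ meets $M$, since a real line is connected and meets $\PP_\infty$. Second, $M$ has elliptic points, for instance the point farthest from the origin. In particular $R$ is a divisor, $X^\vee$ is a hypersurface, and $g$ is birational by biduality.

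\begin{lem}\label{pic}
If $X$ is conic-connected, then every divisor class invariant under conjugation is a rational multiple of $H$, and $2K_X$ is an integral multiple of $H$.
\end{lem}
\begin{pf}
In cases b), c), d) of (CC) the Picard number is two, and $X$ has an extremal contraction whose fibres are linear spaces of positive dimension. If conjugation acted trivially on ${\rm Pic}(X)$, this contraction would be defined over $\RR$. Its fibre through a point of $M$ would contain a real line through that point, which is impossible. So in all cases the invariant classes have rank one. Intersecting with a conic $C$ gives $2K_X\equiv(K_X\cdot C)H$.
\end{pf}

In the rest of this section we assume that all horizontal components of $Y_X$ are contracted, so that Theorem \ref{cc} and Lemma \ref{pic} apply. We fix $x\in M$, $u$, $F$ and $C$ as in Proposition \ref{circle}.

Every nonzero real effective divisor meets $C$, and $C$ meets $X_\infty$ transversally in two conjugate points $b,\bar b$. Hence $X_\infty$ is reduced and equal to $G\cup\bar G$, where $G$ is the component through $b$ (possibly $G=\bar G$).

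\begin{lem}\label{vert}
$Y_X$ has no vertical component. Thus $X$ is strongly focally degenerate.
\end{lem}
\begin{pf}
A vertical component is the inverse image of a divisor $D\subset X_a$. By Lemma \ref{pic}, a multiple of $D+\bar D$ is the divisor of a real regular function $\psi$ on $X_a$.

Let $F'$ be any sphere given by Proposition \ref{sphere}, with focal point $u'$, and let $y$ be an affine point of $F'$. The form $q$ is nondegenerate on $T_yF'$, which is the kernel of the Hessian of $f_{u'}$. So $f_{u'}+\varepsilon f_y$ has a nondegenerate critical point at $y$ for small $\varepsilon\ne0$. Hence $y\notin D\cup\bar D$.

Therefore the divisor of $\psi_{|F'}$ is real and supported at infinity. Now $F'\cap\PP_\infty$ is irreducible or a pair of conjugate points, so $\psi$ is constant on $F'$.

Take a general real normal vector. Its shape operator is invertible, because elliptic points exist. By Proposition \ref{sphere} each of its eigenspaces is the tangent space of such a sphere $F'$. The eigenspaces span the tangent space of $X$, so $d\psi=0$, a contradiction.
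\end{pf}

If $G\subset Q_\infty$, then $q=x_0s$ on $X$ for a real section $s$ of $\OO_X(1)$, and we let $X'\subset\PP^{m+1}$ be the image of $X$ under $(x_0:x:s)$. If $G\not\subset Q_\infty$, we set $X'=X$. In both cases $X'\cong X$ as a real polarized variety.

\begin{prop}\label{red}
No hyperplane section of $X'$ has an isolated degenerate singular point.
\end{prop}
\begin{pf}
On $X_a$ the hyperplane sections of $X'$ are level sets of functions $f_{\lambda,\xi}$. By Lemma \ref{vert} and Remark \ref{isol} there is no such point in $X_a$. So it remains to exclude, for $X'$, that the inverse image $P_G$ of $G$ in $P$ is a non contracted component of $R$.\\

CASE: $G\subset Q_\infty$.

The section $s_u/x_0$ is a linear form on $X'$, singular along $F$. Its Hessian on $\NN$ is regular and inverse to $B$, so it is nondegenerate at $b$.

Now $X'$ lies on the quadric $Q=\{x_0s=q\}$, which contains no real line. So $F$ is the section of $Q$ by the linear span of $F$. The tangent hyperplane to $Q$ at $b$ is therefore tangent to $X'$, and its Hessian is nondegenerate on $T_bF$. A general combination of the two forms has a nondegenerate Hessian at $b$, whence $P_G\not\subset R$.\\

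CASE: $G\not\subset Q_\infty$.

Suppose that $P_G$ is a non contracted component of $R$, and let $(y,z)$ be a general point of it. There $g_{|P_G}$ is an immersion, so the kernel of $\Hess_z$ is a line transversal to $G$. Moreover the singular point $y$ is isolated.

Choose a linear form $l$ with $l(y)\ne0$, and put $t=x_0/l$. By the splitting lemma there are local coordinates $(t,w_1,\dots,w_{n-1})$ at $y$ such that, after scaling $z$,
$$z/l=\sum w_i^2+t^jv(t),\qquad v(0)=1,\quad j\ge3.$$
Consider the spheres $x_0(z+\alpha x_0+\beta l)+\gamma q=0$. For $t\neq0$ they are given on $X$ by
$$\sum w_i^2+t^jv(t)+\alpha t+\beta+\gamma\tilde q/t=0,\qquad \tilde q=q/l^2,\quad\tilde q(y)\ne0.$$
Substitute
$$t=\tau^2\sigma,\quad w=\tau^j\omega,\quad \alpha=\tau^{2j-2}\alpha',\quad\beta=\tau^{2j}\beta',\quad\gamma\tilde q(y)=\tau^{2j+2}\gamma',$$
and divide by $\tau^{2j}$. The result is holomorphic in $\tau$, and for $\tau=0$ it equals
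$$\sum\omega_i^2+\sigma^j+\alpha'\sigma+\beta'+\gamma'/\sigma.$$

The functions $\sigma,1,1/\sigma$ have independent $2$-jets at $\sigma=1$. So there is a unique choice of $\alpha',\beta',\gamma'$ for which the part depending on $\sigma$ vanishes to order at least three at $\sigma=1$. We find $\gamma'=-j(j-1)/2$, and the third derivative is $(j-1)j(j+1)\ne0$.

For small $\tau\neq0$, eliminate $\omega$ by the Morse lemma with parameters. The implicit function theorem then gives $\alpha',\beta',\gamma'$ for which the order of vanishing at $\sigma=1$ is again exactly three. The corresponding sphere cuts $X_a$ in a singularity of type $A_2$. This is an isolated degenerate critical point of a distance function, contrary to Lemma \ref{vert}.
\end{pf}

\section{The Degree of the Dual Variety}

The metric plays no role in this section and the next, and we replace $\PP^m$ by the linear span of $X$. We keep the compact component $M$, and make two assumptions.\\

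$\underline{Assumption\ 1}$: the numerical divisor classes invariant under conjugation are proportional to $H$, and $-2K_X\equiv(n+\kappa)H$ with $\kappa\in\ZZ$.\\

$\underline{Assumption\ 2}$: no hyperplane section of $X$ has an isolated degenerate singular point. Equivalently, all components of $R$ are contracted.\\

Put $c=m-n$. Let $H_1,H_2$ be the pull backs to $P$ of the hyperplane classes of $\PP^m$ and of its dual. The variety $P$ is the bundle of lines in $N^*_{X/\PP^m}(1)$, whose determinant is $-K_X-(n+1)H$. The Hessian is a section of $S^2\Omega^1_X\otimes\OO(H_1+H_2)$. This gives the\\

$\underline{CLASS\ FORMULAE}$:
$$K_P=2K_X+(n+1)H_1-cH_2\equiv(1-\kappa)H_1-cH_2,$$
$$R=2K_X+nH_1+nH_2\equiv nH_2-\kappa H_1.$$

If $c=1$, then $g$ is the Gauss map, which is finite. So $R=(n+2)(\deg X-2)H$ is zero, and $X$ is a quadric with $X(\RR)=M$ a sphere. In this case we set $k=n$ and $r=1$. {\em Until Theorem \ref{proj} we assume $c\ge2$.}

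\begin{lem}\label{oneE}
$R$ has a single component $E$, and $E$ is horizontal. If $Z=g(E)$ has dimension $m-2-k$, then $R=kE$. The fibre $\Phi\subset X$ of $E\to Z$ over a general point is a hypersurface of degree $d\ge2$ in a linear space $\Pi\cong\PP^{k+1}$.
\end{lem}
\begin{pf}
Distinct $g$-exceptional prime divisors are, together with $H_2$, numerically independent: intersect with $H_2^{m-2}$, then apply the negativity lemma. The invariant classes on $P$ have rank two, so the components of $R$ form one orbit under conjugation. Since $c\ge2$ there is a horizontal component, and it is real by Lemma \ref{real}. Hence it is the only one.

Let $(x,z)$ be a general real point of $E$, with $x\in M$ elliptic. Let $\Pi$ be the intersection of the hyperplanes in the projective tangent space to $Z$ at $z$. The fibre $\Phi$ over $z$ is reduced of pure dimension $k$. By the first equation of (1) it lies in $\Pi$, which has dimension $k+1$.

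Take $\eta\in W_x$ with a definite Hessian. This Hessian is nondegenerate on $T_x\Phi$. Hence $\Phi$ is not linear at $x$, and $\eta_{|\Pi}\ne0$. The latter gives $T_xX\cap\Pi=T_x\Phi$. So the differentials of the linear forms defining $\Pi$ span the annihilator of $T_x\Phi$ in $T_x^*X$. By (1) they belong to the image of $\Hess_z$. Therefore the kernel of $\Hess_z$ is exactly $T_x\Phi$, and by Lemma \ref{real} the determinant has multiplicity $k$ along $E$.
\end{pf}

\begin{prop}\label{quadric}
We have $\kappa=k$ and $n=rk$ for an integer $r\ge2$, and $E\equiv rH_2-H_1$. For general $z\in Z$ the fibre $\Phi$ is a smooth quadric, and $\Hess_z$ is nondegenerate on the normal bundle $\NN$ of $\Phi$ in $X$ at every point of $\Phi$.
\end{prop}
\begin{pf}
From $R\cdot H_2^{m-2}=0$ we get $\kappa>0$. Since $\Phi$ is a general fibre of the Cartier divisor $E$, its dualizing sheaf is the restriction of $K_P+E$. It is also $\OO_\Phi(d-k-2)$. As $H_2$ is trivial on $\Phi$, the class formulae give
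$$d=k+3-\kappa-\kappa/k.$$
So $\kappa/k$ is a positive integer, and $d\ge2$ forces $\kappa=k$ and $d=2$. The quadric $\Phi$ is smooth, because its second fundamental form is nondegenerate at $x$.

The determinant of $\Hess_z$ on $\NN$ is a section of a line bundle of class
$$2K_X-2K_\Phi+(n-k)H\equiv0.$$
It is nonzero at $x$, so it vanishes nowhere. Finally, $r=n/k$ is the degree of $E$ on the fibres of $P\to X$, and $r\ge2$ because $\Phi\ne X$.
\end{pf}

\begin{prop}\label{degree}
The dual hypersurface $X^\vee$ has degree $r+1$.
\end{prop}
\begin{pf}
We first show that $X^\vee$ is smooth in codimension one. Let $\Lambda$ be a general $\PP^3$ in the dual space. By Bertini's theorem $S=g^{-1}(\Lambda)$ is a smooth irreducible surface. We use the theorem of [Fulton-Hansen] that an unramified morphism from an irreducible projective variety of dimension $e$ to $\PP^N$, with $N<2e$, is a closed embedding.

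If $k\ge2$, then $\Lambda$ misses $Z$. So $S\to\Lambda$ is unramified, hence an embedding.

If $k=1$, then $\Lambda$ meets $Z$ transversally in finitely many general points $z$. Over each of them $S$ contains a smooth conic $\Phi$, with $\Phi^2=E\cdot\Phi=-2$. Contracting these conics gives a surface $\bar S$ with ordinary double points, and a finite morphism $\bar S\to\Lambda$ which is unramified away from them.

The cotangent space of $\bar S$ at such a double point is $H^0(\Phi,\OO_\Phi(-\Phi))\cong\CC^3$. Identify $T_z\Lambda$ with the space of linear forms on the plane $\Pi$. By (1) and Proposition \ref{quadric}, the image of $T_{(y,z)}S$ is spanned by the equation of the tangent line to $\Phi$ at $y$. These tangent lines span the dual plane. So the three local coordinates of $\Lambda$ at $z$ give independent sections of $\OO_\Phi(-\Phi)$. Thus $\bar S\to\Lambda$ is unramified everywhere, hence an embedding.

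In both cases $X^\vee\cap\Lambda$ has only isolated singularities, as we wanted.

Let now $\Delta$ be the equation of $X^\vee$. On $P$ its gradient is proportional to $x$. The factor of proportionality is a section of $(\deg\Delta-1)H_2-H_1$, and vanishes only over ${\rm Sing}\,X^\vee$. Its divisor is therefore contracted, hence a multiple of $E\equiv rH_2-H_1$. Comparing coefficients gives $\deg\Delta=r+1$.
\end{pf}

\begin{cor}\label{allreal}
i) A general real linear function has exactly $r+1$ critical points on $M$, of indices $0,k,2k,\dots,n$.

ii) Every critical value on $X_a$ of a real linear function is real.

iii) $X_\infty$ is smooth and has no real point, and $M=X(\RR)$.
\end{cor}
\begin{pf}
Write $e$ for the linear form $x_0$. Up to scalars and constants, the linear functions having a degenerate critical point form the projection of $Z$ from $e$. It has codimension at least two in $\PP^{m-1}$. So the remaining real linear functions form a connected set. Since $M$ is compact, all of them have the same number of critical points of each index on $M$.

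Let $x\in M$ be a general elliptic point, let $\eta\in W_x$ have a positive definite Hessian, and let $\xi\in W_x$ be general and real. The line $\xi+t\eta$ meets $E$ in $r$ distinct points. By Lemma \ref{real} the index takes the values $n,n-k,\dots,0$ along it. Nondegenerate critical points persist under perturbation, so each of these $r+1$ indices occurs for a general real linear function.

On the other hand, $g$ is birational. So the complex critical points of a general linear function $\xi/e$ correspond bijectively to the roots of $\Delta(\xi-te)$, and there are at most $r+1$ of them. This proves i). It also shows that $\Delta(e)\ne0$, so that $X_\infty$ is smooth, and that $\Delta(\xi-te)$ has only real roots. By continuity the last statement holds for every real $\xi$, which gives ii).

The same argument applies to every real $e'$ near $e$. It follows that no real line through $e'$ is tangent to $X^\vee$ at a smooth real point, since some nearby line through $e'$ would then have nonreal intersections with $X^\vee$. By biduality, a general $y\in X(\RR)$ is the tangent hyperplane to $X^\vee$ at such a point. Hence $e'(y)\ne0$ for all $e'$ in a fixed neighbourhood of $e$ and all $y$ in a dense subset of $X(\RR)$. This implies that $X(\RR)$ misses $\PP_\infty$. Every component of $X\cap\RR^m$ is then compact and carries critical points, so $M$ is the only one.
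\end{pf}

\section{Recognition of the Jordan Varieties}

\begin{lem}\label{retract}
The inclusion $M\subset X_a$ is a homotopy equivalence.
\end{lem}
\begin{pf}
The function $|{\rm Im}\,x|^2$ is proper on $X_a$, because $X_\infty$ has no real point. Its zero set $M$ is a nondegenerate critical manifold.

Suppose that $x=a+ib$ is a critical point, with $a,b$ real and $b\ne0$. Then ${\rm Im}\langle b,v\rangle=0$ for all $v$ in the complex space $T_xX$, so $\langle b,v\rangle=0$. Thus $x$ is critical for the real linear function $\langle b,\cdot\rangle$. The critical value $\langle b,a\rangle+i|b|^2$ is not real, contrary to Corollary \ref{allreal}. So there are no critical points outside $M$, and the gradient flow retracts $X_a$ onto a tubular neighbourhood of $M$.
\end{pf}

Choose a general real point $(x,z)$ of $E$ with $x$ elliptic and $\Hess_z$ positive semidefinite; such points are given by the largest root on the lines $\xi+t\eta$ above. The real part of the quadric $\Phi$ is a sphere $S^k$. Let $C\subset\Phi$ be a smooth real conic through $x$.

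The inverse of $\Hess_z$ is a section of $(S^2\NN)(-1)$ which is definite at $x$. As in Proposition \ref{circle}, it follows that $N_{C/X}$ is ample. Hence $X$ is conic-connected, with $-K_X\cdot C=n+k$.

\begin{prop}\label{kone}
If $k=1$, then $X$ is an isomorphic projection of $v_2(\PP^n)$.
\end{prop}
\begin{pf}
Since $r\ge2$, the second largest root gives a general real point $(x,z')$ of $E$ where the Hessian has index one. On the level $0$, the function $z'/x_0$ on $M$ has a nondegenerate critical circle of index one, and possibly some nondegenerate critical points. For small $\varepsilon$ its sublevel sets therefore satisfy
$$H_j(M^{\varepsilon},M^{-\varepsilon};\ZZ/2)\ne0\qquad(j=1,2).$$
The same holds for a nearby general linear function. So its unique critical points of index $1$ and $2$ have values between $-\varepsilon$ and $\varepsilon$.

The set $M^{-\varepsilon}$ is nonempty, and it is connected because there is only one local minimum. Hence $H_1(M^\varepsilon;\ZZ/2)\ne0$. The remaining cells have dimension at least three, so $H_1(M;\ZZ/2)\neq0$. By Lemma \ref{retract}, $H_1(X_a;\ZZ)\ne0$.

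Now $X$ is simply connected and $X_\infty$ is smooth and connected. So $H_1(X_a;\ZZ)$ is the cokernel of the degree map $H_2(X;\ZZ)\to\ZZ$. Thus $H$ is divisible in $H^2(X;\ZZ)={\rm Pic}(X)$. In (CC) this happens only in case a), since the varieties in b), c), d) contain lines.
\end{pf}

For $k\ge2$ we need secant varieties. Let $V$ be a smooth nonlinear projective variety, $SV$ its secant variety, and $\delta=2\dim V+1-\dim SV$ its secant defect. One says that $V$ is {\em LQEL} if two general points of $V$ lie on a quadric of dimension $\delta$ contained in $V$. For $\delta>0$ this {\em entry quadric} is unique and smooth. We use the following results.\\

\noindent(L1) {\it Let $V$ be conic-connected and let $C$ be a general conic through two general points. Then $-K_V\cdot C\le\dim V+\delta$, with equality if and only if $V$ is LQEL. In that case $C$ lies on the entry quadric of the two points} ([Ionescu-Russo 2], Proposition 3.2; [Russo], Theorem 2.1).\\

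\noindent(L2) {\it Let $V$ be LQEL with $\delta\ge3$. Then $V$ is Fano, with Picard group generated by $H$. The variety $L\subset\PP(T_yV)$ of lines through a general point $y$ is smooth, irreducible, linearly normal and LQEL with secant defect $\delta-2$, and $SL=\PP(T_yV)$. A general entry quadric of $L$ consists of the lines through $y$ on a general entry quadric of $V$ through $y$} ([Russo], Proposition 1.3, Theorem 2.3 and its proof).\\

\noindent(L3) {\it Suppose that the variety of minimal rational tangents at a general point of a Fano manifold of Picard number one is projectively equivalent to that of an irreducible compact Hermitian symmetric space. Then the manifold is isomorphic to that space} ([Mok]).\\

A smooth quadric of even dimension $\delta$ in $V$ has two families of maximal linear spaces. We say that it has {\em distinct rulings} if their classes in $H_\delta(V;\QQ)$ are different.

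\begin{prop}\label{lqel}
If $k\ge2$, then $k$ is even, $X$ is LQEL with $\delta=k$, and its general entry quadric has distinct rulings.
\end{prop}
\begin{pf}
The sphere $\Phi(\RR)$ is a nondegenerate manifold of local minima of $z/x_0$. So a component $T$ of a sublevel set is a disc bundle over it. For a nearby general linear function, the corresponding component contains critical points of indices $0$ and $k$. By Corollary \ref{allreal} it is the whole sublevel set, and $M$ is obtained from $T$ by attaching cells of dimension at least $2k\ge k+2$. Thus
$$H_k(X_a;\QQ)=H_k(M;\QQ)=\QQ\,[\Phi(\RR)]\ne0.$$

Consider the Gysin sequence with rational coefficients
$$H_{k+1}(X)\to H_{k-1}(X_\infty)\to H_k(X_a)\to H_k(X)\to H_{k-2}(X_\infty).$$
Since $k<n$, the weak and hard Lefschetz theorems identify the outer maps with cap products with $H$ on $X$, and show that they are surjective. So $[\Phi(\RR)]\ne0$ in $H_k(X;\QQ)$, and $b_k(X)=b_{k-2}(X)+1$. Odd Betti numbers are even, hence $k$ is even and $b_k(X)\ge2$.

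The variety $X$ projects isomorphically to $\PP^{2n+1-\delta}$. By the theorem of [Barth], it has the Betti numbers of projective space in degrees at most $\delta-1$. Therefore $\delta\le k$. As $-K_X\cdot C=n+k$, (L1) shows that $\delta=k$ and that $X$ is LQEL.

The class of $\Phi(\RR)$ in $H_k(\Phi;\QQ)$ has degree zero, so it is a multiple of the difference of the two rulings. Hence $\Phi$ has distinct rulings. It remains to see that $\Phi$ deforms to a general entry quadric.

Choose $y\in C$ different from $x$, and deform $(C,x,y)$ along a curve so that the two points become general. The corresponding entry quadrics have a limit $Q_0\subset X$, which is a quadric hypersurface in a $\PP^{k+1}$ and contains $C$. The plane of $C$ is real, so it is not contained in $X$. The planes through $x$ and $y$ therefore cut on $Q_0$ a smooth $(k-1)$-dimensional family of conics containing $C$. The same is true for $\Phi$. Since $N_{C/X}$ is ample of rank $n-1$ and degree $n+k-2$,
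$$h^0(C,N_{C/X}(-x-y))=k-1.$$
So the two families coincide near $C$, and $Q_0=\Phi$.
\end{pf}

\begin{lem}\label{descent}
Let $V$ be LQEL with $\delta\ge2$ even, and assume that its general entry quadric has distinct rulings. Then $V$, embedded by $|H|$, is a quadric, a Segre variety $\PP^a\times\PP^b$ $(\delta=2)$, a Grassmannian $Gr(2,a)$ $(\delta=4)$, the spinor tenfold $(\delta=6)$, or $E_6/P_1$ $(\delta=8)$.
\end{lem}
\begin{pf}
We use induction on $\delta$. If $\delta=2$, then $V$ contains two non homologous lines, so we are in case b), c) or d) of (CC). In cases b) and c), a conic $C$ through two general points has degree one on both generators of the nef cone, which gives $-K_V\cdot C=\dim V+1$. By (L1) only d) remains.

Let $\delta\ge4$, and take $L$ as in (L2). Sweeping out a cycle of $L$ by its lines defines a homomorphism $H_{\delta-2}(L)\to H_\delta(V)$. It sends the two rulings of the entry quadric of $L$ to those of the entry quadric of $V$. So $L$ satisfies the hypothesis of the lemma.

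As $L$ is linearly normal and $SL=\PP(T_yV)$, it is a quadric, $\PP^1\times\PP^b$, $Gr(2,5)$, or the spinor tenfold. These are the varieties of minimal rational tangents of a quadric, $Gr(2,b+3)$, the spinor tenfold, and $E_6/P_1$ respectively. We conclude by (L3).
\end{pf}

\begin{teo}\label{proj}
Let $X\subset\PP^m$ be a smooth irreducible projective variety of positive dimension, defined over $\RR$, such that $X\cap\RR^m$ has a compact connected component $M$. Assume that $X$ is conic-connected, or that ${\rm Pic}(X)$ is generated by $H$. If no hyperplane section of $X$ has an isolated degenerate singular point, then $X$ is of Jordan type and $M=X(\RR)$.
\end{teo}
\begin{pf}
Assumption 1 holds by hypothesis or by Lemma \ref{pic}, and the case $c=1$ has been settled. Let $c\ge2$. By Propositions \ref{kone} and \ref{lqel} and Lemma \ref{descent}, and because $k$ divides $n$, the polarized variety $X$ is $v_2(\PP^r)$, a Segre variety, $Gr(2,2r+2)$, or $E_6/P_1$.

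The real structure has real points and no real lines, and this determines it.
\begin{itemize}
\item On $\PP^r$ the only real structure with real points is the standard one.
\item On a Segre variety conjugation must exchange the two factors, which gives $\CC\PP^r$.
\item On $Gr(2,2r+2)$, with $r\ge2$, it comes from a real or a quaternionic structure on $\CC^{2r+2}$. The first has real lines, and the second gives ${\bf H}\PP^r$.
\item On $E_6/P_1$ there are two real structures, with groups $E_{6(6)}$ and $E_{6(-26)}$. The first is split and has real lines, and the second gives ${\bf O}\PP^2$.
\end{itemize}
\end{pf}

\section{The Classification and Further Examples}

We return to the Euclidean setting.

\begin{teo}\label{main}
Let $X\subset\PP^m$ be a smooth irreducible projective variety of positive dimension, defined over $\RR$, and let $M$ be a compact connected component of $X\cap\RR^m$. The following are equivalent:

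1) $X$ is strongly focally degenerate;

2) $M$ is taut;

3) for general $u\in\RR^m$, all complex critical points of the squared distance from $u$ are real;

4) $X$ is of Jordan type and $X\cap\PP_\infty\subset Q_\infty$.

In this case $M=X(\RR)$, and the number of critical points in 3) is the rank of $J$.
\end{teo}
\begin{pf}
We first show that each of 1), 2), 3) implies that all horizontal components of $Y_X$ are contracted. For 1) this is clear.

Let $Y$ be a non contracted horizontal component. It is not contained in $\{\lambda=0\}$, because $M$ has elliptic points. By Lemma \ref{real} we may take a general real point $(x,u)\in Y$ with $x\in M$. There $\pi_{|Y}$ is an immersion, so the kernel of $d\pi$ is a line transversal to $Y$. By Lemma \ref{real} the Jacobian vanishes simply along $Y$. Thus $\pi$ has a real fold at $(x,u)$.

On one side of the fold there are two nonreal critical points, which contradicts 3). Moreover $x$ is an isolated degenerate critical point of $f_u$ on $M$. This contradicts 2), since distance functions on a compact taut submanifold are Morse-Bott functions ([Ozawa]).\\

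Assume now that the horizontal components are contracted. We prove 4). By Theorem \ref{cc}, Proposition \ref{red} and Theorem \ref{proj}, $X'$ is of Jordan type, hence so is $X$, and $M=X(\RR)$.

Suppose that $G\not\subset Q_\infty$, so that $X'=X$. By section 5 we have $-2K_X\equiv(n+k)H$, and the Morse indices of a general real linear function on $M$ are multiples of $k$. By Lemma \ref{vert}, $\Sigma_X$ has codimension at least two in $\PP^m$. So the real $(\lambda,\xi)$ lying outside it form a connected set, which contains the general linear functions. Hence every nondegenerate critical point of a real $f_{\lambda,\xi}$ on $M$ has index divisible by $k$.

Let $k_1$ be the dimension of the sphere $F$ fixed in section 4. If we move $u$ slightly further along the normal ray at $x$, then $x$ becomes a nondegenerate critical point of index $k_1$. So $k_1\ge k$. Proposition \ref{circle} now gives
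$$n+k=-K_X\cdot C\ge n+k_1\ge n+k.$$
Its equality case shows that $G\subset Q_\infty$, a contradiction. This proves 4).\\

Finally assume 4), and identify $H^0(X,\OO(1))$ with $J\otimes\CC$ by the trace form. The manifold $X(\RR)$ is connected, hence equal to $M$. So $x_0$ does not vanish on it, and $\pm x_0$ lies in the symmetric cone of $J$. After an automorphism of the cone we may assume that it is the unit $e$.

The orbits of the structure group on $J\otimes\CC$ are given by the rank, so every element is equivalent to an idempotent. Consider the hyperplane section defined by an element of corank $j$. By the Peirce decomposition it is smooth if $j=0$, and has one nondegenerate singular point if $j=1$. If $j\ge2$, its singular locus is the rank one variety of a simple Jordan algebra of rank $j$, which is connected of positive dimension.

In particular $X_\infty$ is reduced, so $q=x_0s$ on $X$. Every $f_{\lambda,\xi}$ is then of the form $a/e$ with $a\in J\otimes\CC$, and has no isolated degenerate critical point. This is 1).

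If $f_u=a/e$ is a real Morse function on $M$, then $a\in J$ has $r+1$ distinct real eigenvalues. The complex critical points are the $r+1$ primitive idempotents of its spectral decomposition, and these are real. This gives 3). It also gives 2), since $r+1$ is the sum of the $\ZZ/2$-Betti numbers of $X_J(\RR)$.
\end{pf}

Compact taut submanifolds are algebraic ([Chi], [Wiesendorf]), so we obtain

\begin{cor}
Let $M\subset\RR^m$ be a compact connected taut submanifold of positive dimension whose Zariski closure in complex projective space is smooth. Then $M$ is a round sphere, or an isomorphic linear projection of the standard embedding of $\RR\PP^r$, $\CC\PP^r$, ${\bf H}\PP^r$ or ${\bf O}\PP^2$.
\end{cor}

\begin{ex}
Every $J$ occurs. With the trace form as metric, the primitive idempotents lie on a sphere, so condition 4) holds. These are the standard embeddings of [Tai].

Other metrics are possible. The closure of $SO(3)\subset\RR^9$ is $v_2(\PP^3)\subset\PP^9$, on which $q=3x_0^2$. The theorem gives the four real critical points of the nearest rotation problem.
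\end{ex}

\begin{ex}
A nonspherical ellipsoid is of Jordan type but is not strongly focally degenerate, so the condition at infinity is needed. A torus of revolution is strongly focally degenerate and is singular along $Q_\infty$ ([Catanese-Trifogli]), so smoothness cannot be dropped.
\end{ex}

\begin{ex}\label{scroll}
Neither can compactness. For $a,l\ge1$ consider
$$M=\{(vv^t,vw^t)\mid v\in S^a\subset\RR^{a+1},\ w\in\RR^l\}$$
with the Frobenius metric. Its closure $X$ is the smooth variety of case b) of (CC), the blow up of $\PP^{a+l}$ along $\{v=0\}$. Here $x_0=\langle v,v\rangle$ and $q=x_0(\langle v,v\rangle+\langle w,w\rangle)$.

So the level sets of the functions $f_{\lambda,\xi}$ are open subsets of quadrics of $\PP^{a+l}$. An isolated singular point of a quadric is nondegenerate. Hence $X$ is strongly focally degenerate, although it is not of Jordan type.
\end{ex}

\noindent{\bf References}\\
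{[Barth]} W. Barth, {\em Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970), 951--967.\\
{[Burns-Leung]} D. Burns, K. K. Leung, {\em The complex Monge-Amp\`ere equation, Zoll metrics and algebraization}, Math. Ann. 371 (2018), 1--40.\\
{[Catanese-Trifogli]} F. Catanese, C. Trifogli, {\em Focal loci of algebraic varieties I}, Comm. Algebra 28 (2000), 6017--6057.\\
{[Cecil]} T. E. Cecil, {\em Taut and Dupin submanifolds (updated version)}, arXiv:2609.12152 (2026).\\
{[Chaput]} P.-E. Chaput, {\em Scorza varieties and Jordan algebras}, Indag. Math. 14 (2003), 169--182.\\
{[Chi]} Q.-S. Chi, {\em Taut submanifolds are algebraic}, arXiv:1102.1704.\\
{[Draisma et al.]} J. Draisma, E. Horobe\c{t}, G. Ottaviani, B. Sturmfels, R. R. Thomas, {\em The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. 16 (2016), 99--149.\\
{[Ein]} L. Ein, {\em Varieties with small dual varieties I}, Invent. Math. 86 (1986), 63--74.\\
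{[Faraut-Kor\'anyi]} J. Faraut, A. Kor\'anyi, {\em Analysis on Symmetric Cones}, Oxford University Press (1994).\\
{[Fulton-Hansen]} W. Fulton, J. Hansen, {\em A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979), 159--166.\\
{[Ionescu-Russo 1]} P. Ionescu, F. Russo, {\em Conic-connected manifolds}, J. Reine Angew. Math. 644 (2010), 145--157.\\
{[Ionescu-Russo 2]} P. Ionescu, F. Russo, {\em Varieties with quadratic entry locus, II}, Compos. Math. 144 (2008), 949--962.\\
{[Kuiper]} N. H. Kuiper, {\em Tight embeddings and maps. Submanifolds of geometrical class three in $E^N$}, in The Chern Symposium 1979, Springer (1980), 97--145.\\
{[Little-Pohl]} J. A. Little, W. F. Pohl, {\em On tight immersions of maximal codimension}, Invent. Math. 13 (1971), 179--204.\\
{[Mok]} N. Mok, {\em Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents}, AMS/IP Stud. Adv. Math. 42 (2008), 41--61.\\
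{[Ozawa]} T. Ozawa, {\em On critical sets of distance functions to a taut submanifold}, Math. Ann. 276 (1986), 91--96.\\
{[Russo]} F. Russo, {\em Varieties with quadratic entry locus, I}, Math. Ann. 344 (2009), 597--617.\\
{[Tai]} S. S. Tai, {\em Minimum imbeddings of compact symmetric spaces of rank one}, J. Differential Geom. 2 (1968), 55--66.\\
{[Wiesendorf]} S. Wiesendorf, {\em Analyticity and tautness of smooth Dupin submanifolds}, arXiv:2610.04679 (2026).\\
{[Zak]} F. L. Zak, {\em Tangents and Secants of Algebraic Varieties}, Transl. Math. Monographs 127, Amer. Math. Soc. (1993).

\end{document}
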